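\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\detf}{\mathrm{det}_4}
\newcommand{\res}{\Gamma_{\rm res}}
\newcommand{\rad}{\Gamma_{\rm rad}}
\newcommand{\head}[1]{\vspace{0.7cm}\noindent{\bf #1}\nopagebreak\vspace{0.4cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Decay Rate of Localized Field Oscillation}

\vspace{36pt}
{\bf ABSTRACT}
\end{center}

The decay rate of a homogeneous classical oscillation is the sum of the growth exponents of the parametric resonance. At small amplitude it is known to agree with the perturbative rate for $n$ quanta to annihilate into two bosons. We remove the restriction to homogeneous fields. For a periodic, exponentially localized oscillation of any amplitude and profile in $3+1$ dimensions, we prove that the vacuum decays at a rate equal to the sum of the growth exponents plus a spontaneous emission integral, and that this total equals the resummed ring diagrams. For smooth profiles and massive bosons the homogeneous formula is recovered, at every amplitude, in the limit of large size. For analytic profiles, with no band at the pair threshold, we then prove that the perturbation series of the rate converges in a range of amplitudes that is independent of the size. The same series therefore gives the rate for a small lump, which has no unstable mode, and for a large one, which has arbitrarily many.

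\newpage

\head{1 Introduction}

An oscillating scalar field produces pairs of the bosons to which it couples. This process starts the reheating of the universe after inflation \cite{kls}. It also limits the life of oscillons and axion stars, in which the oscillation fills only a finite region. There are two ways to compute its rate. One sums the growth exponents of the parametric resonance, and the other sums Feynman diagrams.

For a homogeneous field the relation between the two has been studied in detail. Yoshimura expressed the decay rate of the vacuum as a sum over instability bands \cite{y95}. He then showed, for Yukawa and quartic couplings, that at small amplitude the $n$-th band gives the zero momentum limit of the tree process $n\xi\to\varphi\varphi$ \cite{y96}. Matsumoto and Moroi treated the condensate as a coherent state \cite{mm}. Kamada and Sakurai verified the agreement at several higher orders \cite{ks1}, and to all orders in a single mode model \cite{ks2}. Exact sum rules for homogeneous backgrounds follow from trace identities \cite{as}. These works use translational invariance to split the field into independent oscillators.

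A finite lump behaves differently. The produced particles escape, and exponential growth sets in only when the homogeneous exponent times the size exceeds a number of order one \cite{hertz,hs,lpt}. Below this threshold the growth exponents give no decay at all. Above it the perturbative description of the particle number fails \cite{hertz}. A recent estimate of the vacuum decay rate of an oscillon replaces the lump by a homogeneous field \cite{nb}. We know of no formula for the rate of a lump that holds on both sides of the threshold. The closest indication comes from a single damped mode, for which the probability of emitting no photon stays finite as the threshold is approached \cite{phn}.

In this work we derive such a formula and compare it with perturbation theory. We take the couplings of ref.~\cite{y96}, but allow a spatial profile of size $L$,
\begin{equation}
{\cal L}_{\rm int}=-\tfrac12V\varphi^2,\qquad V=g_4^2\xi^2-g_Ym_\xi\xi,\qquad
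\xi=\xi_0\,\chi(x/L)\sin(m_\xi t).\label{model}
\end{equation}
Here $\varphi$ is a real quantum field of mass $m\ge0$. More generally, $V(t,x)$ may be any real measurable function with period $T=2\pi/\Omega$ in $t$ such that
\begin{equation}
|V(t,x)|\le Ce^{-2a|x|},\qquad a>0 .\label{decay}
\end{equation}

Put $E=\sqrt{-\Delta+m^2}$ and $f_\pm=(E/2)^{1/2}\varphi\pm i(2E)^{-1/2}\dot\varphi$. The field equation becomes
\begin{equation}
i\dot f=Hf,\qquad H=J\left[E+b\begin{pmatrix}1&1\\1&1\end{pmatrix}\right],\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\end{equation}
where $b=(2E)^{-1/2}V(2E)^{-1/2}$ is bounded (for $m=0$ by Hardy's inequality). The evolution operator $S(t)$ is $J$-unitary, that is, invertible with $S^*JS=J$. We shall see that its off-diagonal blocks are Hilbert--Schmidt. Let their singular values be $\sinh r_j$, in decreasing order. Then the singular values of $S$ other than 1 are $e^{\pm r_j}$, and the probability $P(t)$ that the free vacuum survives is given by \cite{shale}
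\begin{equation}
-\ln P(t)=\Phi(S(t)),\qquad \Phi(S)=\sum_j\ln\cosh r_j .
\end{equation}
The decay rate is $\Gamma=\lim_{t\to\infty}\Phi(S(t))/t$. It refers to the whole lump, not to unit volume. We prove three statements.

\medskip
{\bf (I)} {\it Under the condition (\ref{decay}) alone, $S(T)$ has finitely many eigenvalues $z_j$ outside the unit circle, counted with algebraic multiplicity. The limit $\Gamma$ exists, is finite, and equals}
\begin{align}
\Gamma&=\res+\rad\equiv\frac1T\sum_j\ln|z_j|+\int_0^\Omega\frac{d\omega}{4\pi}\,\Tr\ln\big[1+\beta(\omega)^*\beta(\omega)\big]\label{I1}\\
&=Q_2+Q_3+\int_0^\Omega\frac{d\omega}{2\pi}\,\ln\big|\detf(1+F(\omega)U)\big| .\label{I2}
\end{align}
Here $\beta(\omega)$ is the pair creation block of the scattering matrix at quasi-energy $\omega$. The second line is the sum of ring diagrams with Feynman propagators, $Q_j$ being the contribution of the ring with $j$ insertions of $V$. Precise definitions are given in Section 2.

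\medskip
{\bf (II)} {\it Let $m>0$ and $V=v(t,x/L)$, where $v(t,y)$ is smooth and all its derivatives are $O(e^{-2|y|})$. Let $\mu(y,k)\ge0$ be the growth exponent of $\ddot u+[k^2+m^2+v(t,y)]u=0$. Then}
\begin{equation}
\lim_{L\to\infty}\frac{\Gamma}{L^3}=\lim_{L\to\infty}\frac{\res}{L^3}=\int\frac{d^3y\,d^3k}{(2\pi)^3}\,\mu(y,k).\label{II}
\end{equation}
For the model (\ref{model}), the $k$ integral is the rate $\sum_n\Gamma_n$ of refs.~\cite{y95,y96} at the local amplitude $\xi_0\chi(y)$.

\medskip
{\bf (III)} {\it Let $2m/\Omega$ not be an integer, and fix $0<\theta\le\pi/4$. Let $V=v(t,x/L)$, and suppose that $\zeta\mapsto v(t,\zeta y)$ extends analytically to a neighborhood of the sector $|\arg\zeta|\le\theta$, with}
\begin{equation}
|v(t,\zeta y)|\le\eta\,e^{-2|\zeta||y|}.\label{dil}
\end{equation}
{\it There are constants $C_0,C_1$, depending only on $m,\Omega,\theta$, such that for $C_1\eta\le1/2$ and every $L>0$}
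\begin{equation}
\Gamma=\sum_{j\ge2}Q_j,\qquad |Q_j|\le C_0L^3(C_1\eta)^j .\label{III}
\end{equation}

A Gaussian profile, for instance, meets the conditions on $v$ in all three statements. They are derived in Sections 2, 3 and 4, respectively.

\head{2 Decay Rate at Arbitrary Amplitude}

We shall bound $\Phi/t$ from above by (\ref{I2}) and from below by (\ref{I1}), and show that the two expressions are equal. No assumption on bound states or threshold resonances is needed. The determinant form of the vacuum amplitude goes back to Schwinger \cite{schwinger}, and the upper bound is an argument of Szeg\H{o} type \cite{bs}.

We write $\|\cdot\|_p$ for Schatten norms, and
\[
\detf(1+K)=\det\big[(1+K)e^{-K+K^2/2-K^3/3}\big].
\]
This determinant is analytic in $K$ for the norm $\|\cdot\|_4$, vanishes exactly when $1+K$ is not invertible, and obeys $\ln|\detf(1+K)|\le C\|K\|_4^4$ \cite{simon}.

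\medskip
{\it Propagators.} Put $w=e^{-a|x|}$ and $U=V/w^2$, so that $U$ is bounded. On ${\cal H}=L^2(\mathbb R^4)$ define the retarded, Feynman and on-shell propagators by their kernels in $s=t-t'$,
\[
R=1_{s>0}\,w\frac{\sin Es}{E}w,\qquad F=iw\frac{e^{-iE|s|}}{2E}w,\qquad W_\pm=w\frac{e^{\mp iEs}}{2E}w .
\]
With $A_\pm=W_\pm^{1/2}$ they satisfy
\begin{equation}
R-R^*=i(A_+A_+^*-A_-A_-^*),\qquad F=R+iA_-A_-^* .\label{rel}
\end{equation}

An operator $X$ commuting with the shift by $T$ will be called periodic. It decomposes into operators $X(\omega)$ acting on the functions $\sum_ne^{-i\nu_nt}\psi_n(x)$, where $\nu_n=\omega+n\Omega$. Its trace per unit time is
\[
\tau(X)=\int_0^\Omega\frac{d\omega}{2\pi}\,\Tr X(\omega).
\]
Both $R(\omega)$ and $F(\omega)$ are diagonal in $n$. Their blocks are $\rho(\kappa_n)$, where $\rho(\kappa)$ has the kernel
\[
w(x)\,\frac{e^{i\kappa|x-x'|}}{4\pi|x-x'|}\,w(x') .
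\]
For $R$ one has $\kappa_n=\sqrt{(\nu_n+i0)^2-m^2}$, and for $F$ one has $\kappa_n=\sqrt{\nu_n^2-m^2+i0}$. In each case the root is taken in the upper half plane.

For $\im\kappa\ge-a/4$ the kernel shows that $\|\rho\|_2\le C$. We also have
\[
\rho(\kappa)=\frac i\kappa\int_0^\infty ds\,e^{i\kappa s}\,w\cos(s\sqrt{-\Delta})\,w .
\]
By the Huygens principle the cosine does not connect the ball $|x|\le s/3$ to itself. Hence $\|w\cos(s\sqrt{-\Delta})w\|\le2e^{-as/3}$ and $\|\rho\|\le C/|\kappa|$. It follows that
\begin{equation}
\|\rho(\kappa)\|_4^4\le\|\rho\|^2\|\rho\|_2^2\le C/(1+|\kappa|^2).\label{rho}
\end{equation}
The sum over $n$ converges, so $R(\omega)$, $F(\omega)$ and $W_\pm(\omega)$ are continuous in $\|\cdot\|_4$. Moreover $R(\omega)$ is analytic for $\im\omega>0$ and tends to zero as $\im\omega\to\infty$. It continues analytically across the real axis, at the thresholds $\omega=\pm m$ (mod $\Omega$) as a function of $\sqrt{\omega\mp m}$.

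Let $\Pi$ be the projection on the time interval $[0,t]$. For a bounded periodic $X$ and $p\ge2$, Jensen's inequality gives $\|\Pi X\|_p^p\le(t+T)\,\tau(|X|^p)$. If $\tau(|X_i|^{p_i})<\infty$, with $2\le p_i<\infty$ and $\sum_i1/p_i=1$, then
\begin{equation}
\lim_{t\to\infty}t^{-1}\,\Tr(\Pi X_1\Pi X_2\cdots\Pi X_k\Pi)=\tau(X_1X_2\cdots X_k).\label{mom}
\end{equation}
Indeed, by H\"older's inequality both sides are continuous in each $X_i$, uniformly in $t\ge T$. It is therefore enough to take operators that connect finitely many periods through blocks of finite rank. These are dense, and for them the error comes from the two ends of the interval and is $O(1/t)$.

\medskip
{\it A determinant identity.} Consider any operators obeying (\ref{rel}), with $\|R\|_4$ and $\|A_\pm\|_8$ finite, $U$ bounded and self-adjoint, and $1+RU$ invertible. With $A=(A_+,A_-)$ and ${\cal T}=U(1+RU)^{-1}$, set
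\begin{equation}
S_R=1-iJA^*{\cal T}A,\qquad \beta=iA_-^*{\cal T}A_+,\qquad \alpha=1+iA_-^*{\cal T}A_- .
\end{equation}
The operators $\beta$ and $\alpha$ form the lower row of $S_R$. From (\ref{rel}) and
\[
{\cal T}-{\cal T}^*=-{\cal T}^*(R-R^*){\cal T}=-{\cal T}(R-R^*){\cal T}^*
\]
one finds $S_R^*JS_R=S_RJS_R^*=J$. Thus $\alpha\alpha^*=1+\beta\beta^*$ and $\alpha^*\alpha\ge1$. So $\alpha$ is invertible, and by (\ref{rel}) so is $1+FU$.

Since $F-F^*=iAA^*$, the same algebra shows that
\begin{equation}
S_F=1-iA^*U(1+FU)^{-1}A\label{SF}
\end{equation}
is unitary. By the resolvent identity its lower left block is $Z=-\alpha^{-1}\beta$. Therefore
\begin{equation}
\tfrac12\ln(1+\beta^*\beta)=h(Z^*Z),\qquad h(x)=-\tfrac12\ln(1-x).\label{hZ}
\end{equation}

Now put $Y_1=A_-^*UA_+$ and $Y_2=A_-^*URUA_+$, and suppose that $\|Y_1\|_2<\infty$. By H\"older's inequality $Y_2$ and $\beta=iY_1-iA_-^*UR{\cal T}A_+$ are also Hilbert--Schmidt. We claim that
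\begin{equation}
q_2+q_3+\ln|\detf(1+FU)|=\ln|\detf(1+RU)|+\tfrac12\Tr\ln(1+\beta^*\beta),\label{key}
\end{equation}
where $q_2=\frac12\Tr Y_1^*Y_1$ and $q_3=-\re\Tr Y_1^*Y_2$.

For finite rank one has $\det(1+FU)=\det(1+RU)\det\alpha$ and $|\det\alpha|^2=\det(1+\beta^*\beta)$. Take the logarithm of the modulus and subtract the Taylor polynomial of degree three in $U$. This turns $\det$ into $\detf$. The Taylor polynomial of $\frac12\Tr\ln(1+\beta^*\beta)$ is $q_2+q_3$, so (\ref{key}) follows.

In general, take finite rank projections $P_n\to1$. Replace $A_\pm$ by $A_\pm P_n$ and $R+R^*$ by $P_n(R+R^*)P_n$, and fix $R-R^*$ by (\ref{rel}). Then $R$ and $F$ converge in $\|\cdot\|_4$, and $Y_1$, $Y_2$, $\beta$ converge in $\|\cdot\|_2$. This proves (\ref{key}).

\medskip
{\it Finite time.} Apply this to $\Pi R\Pi$, $\Pi A_\pm$ and $U$. Since $\Pi RU\Pi$ is a Volterra operator, $\detf(1+\Pi RU\Pi)=1$. The maps from the free amplitudes $f_\pm$ to $w\varphi$ differ from $A_\pm$ only by partial isometries. By Duhamel's formula, $S_R$ is then $S(t)$ in the interaction picture, up to these partial isometries. So $\beta$ has the singular values $\sinh r_j$.

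The Hilbert--Schmidt condition follows from the two body phase space integral. With $V_t=\Pi V$,
\begin{equation}
\|Y_1\|_2^2=\frac1{8\pi}\int_{q_0>0,\;q^2>4m^2}\frac{d^4q}{(2\pi)^4}\,|\tilde V_t(q)|^2\sqrt{1-\frac{4m^2}{q^2}}\;\le\;\frac1{16\pi}\int d^4x\,V_t^2 .\label{born}
\end{equation}
Eq.~(\ref{key}) now reads
\begin{equation}
\Phi(S(t))=q_2(t)+q_3(t)+\ln|\detf(1+\Pi FU\Pi)| .\label{fin}
\end{equation}

To find the limits of $q_2/t$ and $q_3/t$, restrict both factors $A_\pm$ in $Y_1$ to frequencies $|\nu|\le\Lambda$. The omitted pairs have $q_0>\Lambda$ in (\ref{born}). Splitting $V$ into low and high harmonics shows that the squared error is at most $\epsilon_\Lambda t+O(1)$, with $\epsilon_\Lambda\to0$ as $\Lambda\to\infty$. H\"older's inequality also gives $\|Y_2\|_2\le C\sqrt t$.

The restricted propagators satisfy $\tau(|W_\pm^\Lambda|^2)<\infty$. So (\ref{mom}) applies to the restricted $q_2$ with exponents $(2,2)$, and to the restricted $q_3$ with exponents $(2,4,4)$. Applied to the difference of two cutoffs, it also shows that the periodic operator $Y_1$ has $\tau(Y_1^*Y_1)<\infty$. Letting $\Lambda\to\infty$ we obtain
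\begin{equation}
\lim_{t\to\infty}\frac{q_j(t)}t=\int_0^\Omega\frac{d\omega}{2\pi}\,q_j(\omega)\equiv Q_j,\qquad j=2,3 .\label{Q23}
\end{equation}
In particular $Q_2$ is the golden rule rate.

\medskip
{\it Equality of (\ref{I1}) and (\ref{I2}).} The function $D_R(\omega)=\detf(1+R(\omega)U)$ has period $\Omega$ and tends to 1 as $\im\omega\to\infty$. By the continuation described above it has, modulo $\Omega$, finitely many zeros in the closed upper half plane, all of finite order. Jensen's formula in the variable $e^{i\omega T}$ gives
\begin{equation}
\int_0^\Omega\frac{d\omega}{2\pi}\ln|D_R(\omega)|=\sum_{\im\omega_j>0}\im\omega_j .\label{jensen}
\end{equation}

The right side is $\res$. To see this, put $K=R(\omega)U$. Then $D_R'/D_R=-\Tr[K^3(1+K)^{-1}K']$, and the operator $-K^3(1+K)^{-1}K'$ differs from $(1+K)^{-1}K'$ by an analytic term. By the logarithmic residue theorem of Gohberg and Sigal \cite{gs}, the order of the zero $\omega_j$ is the total length of the Jordan chains of $1+K$ there. This is the number of independent solutions of $\psi+RU\psi=0$ of the form $e^{-i\omega_jt}\sum_kt^ku_k(t,x)$, with finitely many periodic $u_k$. Duhamel's formula from $t=-\infty$ identifies these solutions, through $\psi=w\varphi$, with the generalized eigenvectors of $S(T)$ for $z_j=e^{-i\omega_jT}$.

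For almost every real $\omega$ we may apply (\ref{key}) to $R(\omega)$, $A_\pm(\omega)$ and $U$. This defines $\beta(\omega)$, and $S_R(\omega)$ is the scattering matrix between the channels $\nu_n$. Integrating (\ref{key}) over $\omega$ and using (\ref{jensen}) shows that (\ref{I1}) equals (\ref{I2}). Both are finite, since the Feynman determinant is bounded above and $\rad\ge0$.

\medskip
{\it Upper bound.} For $\|K\|_4<\infty$ put $X=K+K^*+K^*K$. Then
\begin{equation}
\begin{split}
\ln|\detf(1+K)|&=\Tr[X^4g(X)]+\Tr p(K,K^*),\\
g(x)&=\frac{\ln(1+x)-x+x^2/2-x^3/3}{2x^4}.
\end{split}\label{gform}
\end{equation}
Here $p$ is the part of $\frac12(X-X^2/2+X^3/3)$ of degree at least four in $K,K^*$. For finite rank this follows from $\ln|\det(1+K)|=\frac12\Tr\ln(1+X)$ by subtracting the terms of degree at most three. It extends by continuity. Both sides are $-\infty$ if $1+K$ is not invertible.

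Take $K=\Pi FU\Pi$ and replace $g$ by the larger function $g_M=\max(g,-M)$, which is continuous on $[-1,\infty)$. The operators $X$ are bounded uniformly in $t$, and $\Tr X^4=O(t)$. We may thus approximate $g_M$ uniformly by polynomials and apply (\ref{mom}) to each word in $K,K^*$. Letting $M\to\infty$ by monotone convergence gives
\[
\limsup_{t\to\infty}t^{-1}\ln|\detf(1+\Pi FU\Pi)|\le\int_0^\Omega\frac{d\omega}{2\pi}\ln|\detf(1+F(\omega)U)| .
\]
With (\ref{fin}) and (\ref{Q23}), $\limsup\Phi/t$ is at most (\ref{I2}).

\medskip
{\it Lower bound.} Let $S_{F,I}$ and $Z_I$ be the operators built as in (\ref{SF}) for a time interval $I$. We first show that $S_{F,I}\to S_F$ strongly as $I$ grows to the whole line. This holds even when the classical evolution is unstable.

Take $\phi\in{\cal H}\oplus{\cal H}$ whose quasi-energy support avoids the real zeros of $D_R$. Such vectors are dense. On this support $(1+F(\omega)U)^{-1}$ is bounded, so $\psi=(1+FU)^{-1}A\phi$ lies in ${\cal H}$. Let $\Pi_<$, $\Pi_I$, $\Pi_>$ project on the times before, in and after $I$. The form of the Feynman kernel gives
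\[
\Pi_IFU(1-\Pi_I)\psi=\Pi_IA\phi',\qquad \phi'=i\,(A_+^*U\Pi_<\psi,\;A_-^*U\Pi_>\psi).
\]
Thus $\Pi_I\psi$ solves the equation on $I$ with data $\phi-\phi'$, and
\[
S_{F,I}(\phi-\phi')=\phi-\phi'-iA^*U\Pi_I\psi .
\]
As $I$ grows, $\phi'\to0$ and the right side tends to $S_F\phi$. Since $\|S_{F,I}\|=1$, strong convergence follows. All these operators are unitary, so their adjoints converge too. With $h_M=\min(h,M)$, which is continuous on $[0,1]$, we conclude that $h_M(Z_I^*Z_I)\to h_M(Z^*Z)$ strongly.

Let $e_1,e_2,\dots$ be an orthonormal basis of the functions supported in $0<t<T$. Take $I=[0,t]$, and keep in the trace only the translates of $e_1,\dots,e_l$ inside $I$. By periodicity,
\[
\Tr h_M(Z_I^*Z_I)\ge\sum_{0\le n<[t/T]}\;\sum_{i\le l}\langle e_i,\,h_M(Z_{I-nT}^*Z_{I-nT})\,e_i\rangle .
\]
Averaging over $n$ and then letting $l\to\infty$ gives
\begin{equation}
\liminf_{t\to\infty}t^{-1}\,\Tr h_M(Z_I^*Z_I)\ge\tau\big(h_M(Z^*Z)\big).\label{low}
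\end{equation}

Let $d$ be the number of unstable eigenvalues. On their invariant subspace $S(t)$ multiplies $d$-dimensional volume by at least $c\,e^{t\res}$. No such volume grows by more than $e^{r_1+\dots+r_d}$. The singular values of $Z_I$ are $\tanh r_j$, and $h(\tanh^2r)=\ln\cosh r\ge r-\ln2$. Hence
\begin{align*}
\Phi(S(t))&\ge\sum_{j\le d}(r_j-\ln2)+\Tr h_M(Z_I^*Z_I)-dM\\
&\ge t\,\res+\Tr h_M(Z_I^*Z_I)-C_M .
\end{align*}
Use (\ref{low}), let $M\to\infty$, and recall (\ref{hZ}). The result is $\liminf\Phi/t\ge\res+\rad$. This proves (I).

\head{3 Large Size Analysis}

We next recover the homogeneous formula. The limit $t\to\infty$ has already been taken at fixed $L$, so particles have time to cross the lump and leave it. Eq.~(\ref{II}) therefore does not follow from locality alone. Since $\res\le\Gamma$, it is enough to bound $\res$ from below and $\Gamma$ from above.

Put $\epsilon=1/L$ and $y=\epsilon x$, and let $\Op(a)=a(y,-i\epsilon\nabla_y)$ be the Weyl quantization. Write $d\Sigma=d^3y\,d^3k/(2\pi)^3$. A symbol is called bounded if all its derivatives are bounded. It belongs to $\Psi_j$, $j\ge1$, if they are all $O(\langle y\rangle^{-4}\langle k\rangle^{-j})$. The bounds are uniform in $\epsilon$, and in $t$ on finite intervals. We use these standard facts \cite{ds}.
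\begin{itemize}
\item The symbol of a product is the product of the symbols, up to $O(\epsilon)$ in the product class. If one factor is $E$, whose derivatives are bounded, the error is $O(\epsilon)$ in the class of the other factor.
\item Bounded symbols give bounded operators, whose exponentials again have bounded symbols (Beals's theorem).
\item If $a\in\Psi_4$, then $\|\Op(a)\|_1=O(\epsilon^{-3})$ and $\Tr\Op(a)=\epsilon^{-3}\int{\rm tr}\,a\,d\Sigma$.
\end{itemize}
In particular $H-JE$ has its symbol in $\Psi_1$, and symbols in $\Psi_1$ give $\|\Op(a)\|_4=O(\epsilon^{-3/4})$.

\medskip
{\it Lower bound on $\res$.} Let $s(t,y,k)$ be the $2\times2$ evolution matrix of the homogeneous problem with the potential $v(t,y)$. Let $s_0$ and $S_0$ refer to the free field. Differentiating the equation for $s$ shows that $s-s_0\in\Psi_1$. The operator $\Op(s)$ solves $i\dot S=HS$ up to an error with symbol in $\epsilon\Psi_1$. By Duhamel's formula, $S(T)-\Op(s(T))$ is $O(\epsilon)$ both in operator norm and in the norm $\epsilon^{3/4}\|\cdot\|_4$.

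For $|z|>1$ define, at time $T$,
\[
K=(S-S_0)(S_0-z)^{-1},\qquad K_0=(s-s_0)(s_0-z)^{-1},
\]
and put $u_\epsilon(z)=\epsilon^3\ln|\detf(1+K)|$. The functions $u_\epsilon$ are subharmonic and locally bounded above, uniformly in $\epsilon$. The zeros of the determinant are the $z_j$, with their multiplicities.

The eigenvalues of $s(T)$ are either real or of modulus one. For nonreal $z$, the inverse $(1+K_0)^{-1}$ is therefore a bounded symbol, and $(1+K)^{-1}$ is uniformly bounded for small $\epsilon$. The spectrum of $X$ in (\ref{gform}) then stays away from $-1$, and $g$ can be approximated by polynomials. The trace formula gives
\[
u_\epsilon(z)\to u(z)=\int d\Sigma\,\ln|\detf(1+K_0)|\qquad(z\notin\mathbb R).
\]

A family of subharmonic functions that is locally bounded above, and has no subsequence tending to $-\infty$, is relatively compact in $L^1_{\rm loc}$ (\cite{horm}, Theorem 4.1.9). So $u_\epsilon\to u$ in $L^1_{\rm loc}$, and the Laplacians converge as distributions. That is, the measure $\epsilon^3\sum_j\delta_{z_j}$ converges, on compactly supported test functions, to the $d\Sigma$ distribution of the unstable eigenvalue of $s(T)$. That eigenvalue has modulus $e^{\mu T}$. Choosing test functions that increase to $\ln|z|$, we obtain
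\begin{equation}
\liminf_{\epsilon\to0}\epsilon^3\res\ge\int\mu\,d\Sigma .\label{IIlow}
\end{equation}

\medskip
{\it Upper bound on $\Gamma$.} For $J$-unitary operators put $\ell(S)=\sum_jr_j\ge\Phi(S)$. Then
\begin{equation}
\ell(S_1S_2)\le\ell(S_1)+\ell(S_2),\qquad \sqrt{\Phi(S_1S_2)}\le\sqrt{\Phi(S_1)}+\sqrt{\Phi(S_2)} .\label{sub}
\end{equation}
The first is Horn's inequality for products of singular values \cite{simon}. For the second, the lower diagonal block of $S_1S_2$ has the form $\alpha_1(1+Z_1Z_2)\alpha_2$, where $Z_i$ has singular values $\tanh r_j(S_i)$. Hence
\[
\Phi(S_1S_2)\le\Phi(S_1)+\Phi(S_2)+\|Z_1\|_2\|Z_2\|_2,
\]
and $\|Z_i\|_2^2\le2\Phi(S_i)$.

By the second inequality, $\Gamma$ does not change if $S(T)$ is conjugated by a $J$-unitary operator with finite $\Phi$. If $\tilde S$ denotes the conjugated evolution, the first inequality gives
\begin{equation}
\Gamma\le\ell(\tilde S(NT))/NT\qquad\mbox{for every }N.\label{GN}
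\end{equation}

We choose the conjugation so that $\ell$ is finite, by passing to an adiabatic vacuum. Suppose that $H-JE$ has its symbol in $\Psi_1$, with off-diagonal part $Jo$, where $o\in\Psi_j$ is Hermitian. Put $X=\Op(-o/2E)$. Then $e^X$ is periodic and $J$-unitary, and $\Phi(e^X)<\infty$ because $X$ is Hilbert--Schmidt. Moreover,
\[
[JE,X]=J(EX+XE)=-J\,\Op(o)+\Op(\Psi_{j+1}).
\]
The new generator $e^{-X}He^X-ie^{-X}\partial_te^X$ equals $H+[JE,X]$ up to terms in $\Op(\Psi_{j+1})$. Its off-diagonal part is therefore in $\Psi_{j+1}$. After three steps it is in $\Psi_4$.

At $\epsilon=0$ these steps conjugate $s(NT)$ to $\tilde s=c^{-1}s(T)^Nc$, with a bounded $J$-unitary matrix $c(y,k)$. Let $\beta_N\in\Psi_4$ be the lower left entry of $\tilde s$, and put $\sinh r_N=|\beta_N|$.

Fix $N$. The quantized pointwise solution obeys the new evolution equation up to an error. The diagonal part of this error is $O(\epsilon)$ in norm, and the off-diagonal part is $O(\epsilon^{-2})$ in trace norm. The off-diagonal blocks of $\tilde S$ are $O(\epsilon^{-3})$ in trace norm, by Duhamel's formula. Using that formula once more, the lower left block of $\tilde S(NT)$ equals $B=\Op(\beta_N)$ up to $O(\epsilon^{-2})$ in trace norm.

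The sum of the inverse hyperbolic sines of the singular values is Lipschitz in trace norm. Also $\mathrm{arsinh}\sqrt x$ is concave, so the Berezin--Lieb argument \cite{lieb} with Gaussian coherent states $|y,k\rangle$ gives
\[
\epsilon^3\ell(\tilde S(NT))\le\int d\Sigma\;\mathrm{arsinh}\,\big\|B|y,k\rangle\big\|+O(\epsilon).
\]
The quantity $\|B|y,k\rangle\|^2$ is a Gaussian average of the symbol of $B^*B$. It tends to $|\beta_N|^2$ and is bounded by $C\langle y\rangle^{-8}\langle k\rangle^{-8}$. With (\ref{GN}) we get
\[
\limsup_{\epsilon\to0}\epsilon^3\Gamma\le\int d\Sigma\,\frac{r_N}{NT}.
\]
As $N\to\infty$ the integrand tends to $\mu$. By (\ref{sub}) it is bounded by the integrable function $r_1/T$. So $\limsup\epsilon^3\Gamma\le\int\mu\,d\Sigma<\infty$, which with (\ref{IIlow}) proves (II).

\head{4 Interpretation in terms of Convergent Perturbation Theory}

A direct expansion of (\ref{I2}) is of little use for a large lump, because the norm of $F(\omega)U$ grows with $L$. This growth can be removed. The Feynman propagator has the same sign of $i0$ for positive and negative frequencies, so a single complex rotation of the space coordinates moves all its poles away. The retarded propagator, which governs the growth exponents, does not have this property. The rotation is the complex scaling of Aguilar and Combes, used for periodically driven atoms by Yajima \cite{ac}.

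\medskip
{\it Rotation.} We introduce an auxiliary absorption $0\le\sigma\le m^2$, and put
\[
\lambda_n=\nu_n^2-m^2+i\sigma,\qquad\kappa_n=\sqrt{\lambda_n}.
\]
Take $a=1/4L$. For $\zeta$ near the unit circle let $U_\zeta=V(t,\zeta x)/w^2$, and consider
\begin{equation}
\detf\Big(1+\bigoplus_n\zeta^2\rho(\zeta\kappa_n)\cdot U_\zeta\Big).\label{Dz}
\end{equation}
For real $\omega$ and $0\le\arg\zeta\le\theta$ we have $\im(\zeta\kappa_n)\ge0$. By (\ref{rho}) and (\ref{dil}) the determinant is analytic in $\zeta$ and continuous up to real $\zeta$. For real $\zeta$ it is constant, since a dilation is unitary and the choice of $w$ does not affect the determinant. It is therefore independent of $\zeta$.

We set $\zeta=e^{i\theta}$ and call the result $D(\omega,\sigma)$. For real $\omega$, $D(\omega,0)$ is the determinant in (\ref{I2}). Whenever no $\lambda_n$ vanishes, the weights can be removed by cyclicity:
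\begin{gather*}
D=\detf(1+F_\theta V_\theta),\\
F_\theta=\bigoplus_n(-e^{-2i\theta}\Delta-\lambda_n)^{-1},\qquad V_\theta=V(t,e^{i\theta}x).
\end{gather*}

It remains to avoid the thresholds $\omega=\pm m$, which are distinct modulo $\Omega$ by assumption. Draw a small upper half disc about $m$ and a small lower half disc about $-m$, both of radius $\delta$. Let ${\cal C}$ be one period of the real axis, with the two diameters replaced by the arcs.

In either half disc the threshold channel has $\im\lambda\ge\sigma$. All other channels have $|\re\lambda_n|\ge c(1+n^2)$, and their $\lambda_n$ lie within an angle $O(\delta)$ of the upper half plane. We fix $\delta=\delta(m,\Omega,\theta)$ so that $-\theta\le\arg\lambda_n\le\pi+\theta$ throughout. Eq.~(\ref{Dz}) then defines $D$ as a continuous function of $(\omega,\sigma)$, analytic in $\omega$ inside the half discs.

The angle between $\lambda_n$ and the ray $e^{-2i\theta}\mathbb R_+$ is at least $\theta$. Hence
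\begin{equation}
|e^{-2i\theta}k^2-\lambda_n|\ge c\,(k^2+1+n^2).\label{ell}
\end{equation}
This holds on ${\cal C}$ for all $\sigma$, and on the entire half discs for $\sigma=m^2$. The constant does not involve $L$.

We now use the Kato--Seiler--Simon inequality \cite{simon},
\[
\|f_1(-i\nabla)f_2(x)\|_4^4\le(2\pi)^{-3}\int|f_1|^4d^3k\int|f_2|^4d^3x .
\]
With $|V_\theta|\le\eta e^{-2|x|/L}$, it gives wherever (\ref{ell}) holds
\begin{equation}
\begin{split}
\|F_\theta V_\theta\|&\le C_1\eta,\\
\|F_\theta V_\theta\|_4^4&\le C\eta^4L^3\sum_n\int\frac{d^3k}{(k^2+1+n^2)^4}\le C'\eta^4L^3 .
\end{split}\label{unif}
\end{equation}
From now on let $C_1\eta\le1/2$.

\medskip
{\it Absence of zeros.} To move the integral (\ref{I2}) to ${\cal C}$ we must show that $D$ has no zero inside the half discs.

Take $\sigma>0$. There is no zero on the arcs, by (\ref{unif}). On the diameters we may return to $\zeta=1$, and write $F_\sigma$ for the propagator with absorption. If $\psi+F_\sigma U\psi=0$, then $\im\langle U\psi,F_\sigma U\psi\rangle=0$, because $U$ is self-adjoint. But $\im F_\sigma$ is strictly positive, so $U\psi=0$ and $\psi=0$. Thus there is no zero on the boundary for any $\sigma>0$.

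By the argument principle the number of zeros inside is independent of $\sigma>0$. For $\sigma=m^2$ it is zero, by (\ref{unif}). By Hurwitz's theorem there is no zero inside for $\sigma=0$ either.

On the diameters $D(\omega,0)$ is analytic in $\omega$, or in $\sqrt{\omega\mp m}$ at the center, and it does not vanish identically. So $\ln D$ has at most finitely many logarithmic singularities there. Cauchy's theorem gives
\[
\int_0^\Omega d\omega\,\ln|D(\omega,0)|=\re\int_{\cal C}d\omega\,\ln D(\omega,0).
\]
The choice of branch on an arc is immaterial, since the end points of the arc are real.

On ${\cal C}$ the logarithm can be expanded. Eq.~(\ref{I2}) becomes $\Gamma=\sum_{j\ge2}Q_j$, with
\begin{equation}
Q_j=\frac{(-1)^{j+1}}{j}\,\re\int_{\cal C}\frac{d\omega}{2\pi}\,\Tr(F_\theta V_\theta)^j,\qquad j\ge4 .
\end{equation}
These are the Taylor coefficients of (\ref{I2}) in $V$, so they are the ordinary ring diagrams, whatever $\theta$ and $\delta$ are. The bound in (\ref{III}) follows from (\ref{unif}) for $j\ge4$, and from (\ref{born}) for $j=2$.

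For $j=3$ we use positivity. Rescale $V$ so that $C_1\eta=1/2$. The rates for $V$ and for $-V$ are both nonnegative, so
\[
|Q_3|\le Q_2+\sum_{j\ge4}|Q_j|\le CL^3 .
\]
Since $Q_3$ is homogeneous of degree three, this completes the proof of (III).

\medskip
{\it The process $n\xi\to\varphi\varphi$.} We return to the model (\ref{model}), with $\Omega=m_\xi$ and a profile that meets the conditions of (II) and (III). Each $Q_j$ is a bounded $j$-linear form in $V$, by H\"older's inequality for $j\ge4$ and by polarization for $j=2,3$. The series can thus be rearranged in powers of $\xi_0$. The function $\Gamma/L^3$ extends analytically to a disc $|\xi_0|<\xi_*$, and both the disc and a bound on the function are independent of $L$. Only even powers occur, since $\xi_0\to-\xi_0$ is a shift by half a period.

The leading coefficient may be computed at fixed $L$ and very small $\xi_0$. There $\|R(\omega)U\|<1$ in the whole upper half plane, so $\res=0$ and $\Gamma=\rad$.

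Let $n$ be the least integer with $nm_\xi>2m$. The operator $\beta(\omega)$ connects a frequency above $m$ to one below $-m$, and each factor of $\xi$ changes the frequency by $\pm m_\xi$. Hence $\beta$ starts at order $\xi_0^n$. At this order all steps have the same sign, and the intermediate frequencies lie strictly between $-m$ and $m$, where $R=F$. The leading term of $\beta$ is therefore the sum ${\cal M}_n$ of tree diagrams for $n\xi\to\varphi\varphi$. Each external $\xi$ line carries the energy $m_\xi$ and a momentum distributed according to the Fourier transform of the profile.

Expanding the logarithm in (\ref{I1}) and using (\ref{III}) for the remainder, we arrive at
\begin{equation}
\Gamma=\frac12\int\frac{d^3k_1\,d^3k_2}{(2\pi)^6\,4E_1E_2}\;2\pi\delta(E_1+E_2-nm_\xi)\,|{\cal M}_n|^2+O(L^3\xi_0^{2n+2}).\label{tree}
\end{equation}
The error is uniform over all $L>0$. By (II) and Vitali's theorem, the Taylor coefficients of $\Gamma/L^3$ converge as $L\to\infty$ to those of the homogeneous band sum integrated over the profile. The leading one gives the zero momentum equality of ref.~\cite{y96} for the lowest open band.

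Eq.~(\ref{tree}) explains why that equality holds, although one side describes stimulated emission and the other spontaneous emission. Take $m_\xi>2m$, $g_Y\ne0$, a nonzero profile, and a fixed small $\xi_0$. For small $L$ there is no unstable mode, since one may take $a=1/L$ and then $\|R(\omega)U\|\le C\eta L^2$. All of the rate is $\rad$. For large $L$, by (II), almost all of it is $\res$, and the number of unstable modes is at least of order $L^3$. At every size, including the whole crossover, the sum $\res+\rad$ is given by one convergent series. Each new instability is exactly compensated in $\rad$, so that $\Gamma$ stays analytic in $\xi_0$. Since $\rad\ge0$, eq.~(\ref{tree}) also bounds the sum of all growth exponents from above.

As in refs.~\cite{y95,y96}, the oscillation has been treated as a prescribed field, without back reaction, and $\Gamma$ is the decay rate of the vacuum survival probability. It is not the rate of energy loss, which grows exponentially once an unstable mode exists. Statement (III) leaves out profiles that are not analytic, and the case in which $2m$ is a multiple of $m_\xi$, including $m=0$. In that case the two thresholds pinch the contour ${\cal C}$, and we have not shown that the radius of convergence is independent of the size. The exact formulas (\ref{I1}) and (\ref{I2}) hold in all these cases.

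\newpage
\begin{thebibliography}{99}
\bibitem{kls} L. Kofman, A. Linde and A. A. Starobinsky, Phys. Rev. Lett. {\bf 73} (1994) 3195.
\bibitem{y95} M. Yoshimura, {\it Catastrophic particle production under periodic perturbation}, hep-th/9506176.
\bibitem{y96} M. Yoshimura, {\it Decay rate of coherent field oscillation}, Tohoku University preprint TU/96/499 (1996).
\bibitem{mm} S. Matsumoto and T. Moroi, {\it Decay of scalar condensation in quantum field theory}, arXiv:0709.4338.
\bibitem{ks1} A. Kamada and K. Sakurai, {\it Decay of a scalar condensate in two different approaches}, arXiv:2509.18995.
\bibitem{ks2} A. Kamada and K. Sakurai, {\it Time evolution of scalar condensate decay}, arXiv:2609.08420.
\bibitem{as} Y. A. Ageeva and M. A. Stepanov, {\it Cosmological spectroscopy: from KdV invariants to universal bounds on graviton production}, arXiv:2612.00124.
\bibitem{hertz} M. P. Hertzberg, {\it Quantum radiation of oscillons}, arXiv:1003.3459.
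\bibitem{hs} M. P. Hertzberg and E. D. Schiappacasse, {\it Dark matter axion clump resonance of photons}, arXiv:1805.00430.
\bibitem{lpt} D. G. Levkov, A. G. Panin and I. I. Tkachev, {\it Radio-emission of axion stars}, arXiv:2004.05179.
\bibitem{nb} S. Navarro-Obreg\'on and S. Bolognesi, {\it Quantum oscillon lifespan from particle pair production}, arXiv:2612.17209.
\bibitem{phn} C. Padurariu, F. Hassler and Yu. V. Nazarov, {\it Statistics of radiation at Josephson parametric resonance}, arXiv:1112.4159.
\bibitem{shale} D. Shale, Trans. Amer. Math. Soc. {\bf 103} (1962) 149; F. A. Berezin, {\it The Method of Second Quantization} (Academic Press, 1966).
\bibitem{schwinger} J. Schwinger, Phys. Rev. {\bf 93} (1954) 615.
\bibitem{bs} A. B\"ottcher and B. Silbermann, {\it Analysis of Toeplitz Operators}, 2nd ed. (Springer, 2006).
\bibitem{simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (AMS, 2005).
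\bibitem{gs} I. C. Gohberg and E. I. Sigal, Math. USSR Sbornik {\bf 13} (1971) 603.
\bibitem{ds} M. Dimassi and J. Sj\"ostrand, {\it Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Chapters 7--9.
\bibitem{horm} L. H\"ormander, {\it The Analysis of Linear Partial Differential Operators I} (Springer, 1983).
\bibitem{lieb} F. A. Berezin, Math. USSR Izvestija {\bf 6} (1972) 1117; E. H. Lieb, Commun. Math. Phys. {\bf 31} (1973) 327.
\bibitem{ac} J. Aguilar and J. M. Combes, Commun. Math. Phys. {\bf 22} (1971) 269; K. Yajima, Commun. Math. Phys. {\bf 87} (1982) 331.
\end{thebibliography}

\end{document}
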